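\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}{Assumption}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Lip}{Lip}

\title{Independence of the exponents in the duality between
gradient estimates and Wasserstein controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
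\maketitle

\begin{abstract}
For a Markov kernel, an $L^p$-Wasserstein control is dual to the
$L^q$-gradient estimate with the conjugate exponent. We show that for
heat flows the two exponents can be chosen independently. For a linear
heat flow on a doubling length space with a $(1,2)$-Poincar\'e
inequality, all these estimates, for $p,q\in[1,\infty]$, are equivalent
with the same rate. In particular, contraction of the $L^1$-Wasserstein
distance characterizes the $\RCD(K,\infty)$ condition. Neither doubling
nor the Poincar\'e inequality can be dropped. On general spaces we find
the first-order condition that replaces them. We also prove that, for
strongly local Dirichlet forms, an $L^q$-gradient estimate with any
finite $q$ improves to $q=1$, without assuming an algebra of test
functions.
\end{abstract}

\noindent\textbf{Key words:} Wasserstein distance, gradient estimate,
self-improvement, Dirichlet form, Ricci curvature

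\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):}
49Q22, 47D07, 53C23, 60J60

\section{Introduction}

A lower Ricci curvature bound $K$ can be read off from the heat semigroup
$P_t$ through the gradient estimate
\begin{equation}\label{eq:introG}
|\nabla P_tf|\le \e^{-Kt}P_t(|\nabla f|^q)^{1/q},
\end{equation}
or through the Wasserstein control
\begin{equation}\label{eq:introC}
W_p(P_t^*\mu,P_t^*\nu)\le \e^{-Kt}W_p(\mu,\nu).
\end{equation}
On a complete Riemannian manifold each of them, with any exponent, is
equivalent to $\mathrm{Ric}\ge K$ \cite{vRS}. Kuwada
\cite[Theorem~2.2]{K10} proved that such estimates are equivalent for a
Markov kernel on a doubling space with a Poincar\'e inequality, provided
that $1/p+1/q=1$. His regularity assumptions were later removed
\cite{K13,AGS15}. The duality says nothing about non-conjugate
exponents, and \cite[Remark~2.3~(v)]{K10} asks which condition makes the
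estimates independent of the exponent, as they are on manifolds.

Part of the answer is known. Savar\'e \cite{Sav}, extending an argument of
Bakry \cite{Bak}, showed that the case $q=2$ improves to $q=1$ for
quasi-regular Dirichlet forms. Ambrosio, Gigli and Savar\'e \cite{AGS15}
identified the case $p=q=2$ with the $\RCD(K,\infty)$ condition. Han
\cite{Han} treated $2<q<\infty$, assuming a dense class of test functions
$f$ for which $\Delta|\nabla f|^2$ is a measure. He verified this
assumption on manifolds and on spaces already known to be $\RCD$; see
\cite{BHS} for variable bounds on the latter. These arguments rest on
$\Gamma_2$-calculus. They do not reach the endpoint $p=1$, $q=\infty$,
where \eqref{eq:introG} is only a bound on a global Lipschitz constant.

Our main result covers the whole range. Theorem~\ref{th:main} states that
\eqref{eq:introG} for any one $q\in[1,\infty]$ and \eqref{eq:introC} for
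any one $p\in[1,\infty]$ are equivalent, with the same $K$, as soon as
$L^1$-Kantorovich potentials have unit gradient where there is mass to be
moved. This holds on doubling spaces with a $(1,2)$-Poincar\'e
inequality. There, a lower bound on Ollivier's coarse Ricci curvature
\cite{Oll} of the Brownian motion is therefore the same as the $\RCD$
condition (Corollary~\ref{cor:PI}). In the usual framework of the $\RCD$
theory our condition is also necessary (Corollary~\ref{cor:RCD}), and
sticky Brownian motions show that it cannot be omitted
(Example~\ref{ex:sticky}). For finite $q$, and with the gradient of the
Dirichlet form, no such condition is needed: Theorem~\ref{th:self}
removes the assumption on test functions from Han's theorem and uses no
metric at all. One case that we do not settle is described in
Remark~\ref{rem:open}.

Two other lines of work are related. For curvature-dimension conditions on
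non-branching spaces, independence of the transport exponent was obtained
by needle decomposition in \cite{CM,ACCMS}. Baudoin and Yang \cite{BY}
recently derived $L^1$-gradient estimates from $L^\infty$ smoothing bounds
on doubling Dirichlet spaces. Their estimates carry a multiplicative
constant, so they do not give a curvature bound. We use neither method.

The proof is a maximum principle on the set of $1$-Lipschitz functions. By
Strassen's theorem, a bound on $W_\infty(\mu_t,\nu_t)$ amounts to a
comparison of $\int\eta(g-\ell)\,d\mu_t$ with $\int\eta(g)\,d\nu_t$, where
$g$ is $1$-Lipschitz and $\eta$ is a smoothed step function. We maximize
the difference over $g$ and differentiate in $t$. The chain rule produces
one term with $\Delta g$ and one with $|\nabla g|^2$. A maximizer is a
Kantorovich potential for the linearized problem, so the Lipschitz
estimate gives the first term a sign. For the second we compare $g$ with
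$g+c$ and use the log-concavity of $\eta'$. No Hessian appears. The
lattice argument that produces a maximizer, and the interpolation identity
in Lemma~\ref{lem:smooth}, are standard devices.

Section~\ref{sec:frame} describes the setting and states the two theorems.
They are proved in Section~\ref{sec:proof}. Section~\ref{sec:appl}
contains the consequences for $\RCD$ spaces and the counterexamples.

\section{Framework and the main results}\label{sec:frame}

Let $(X,m)$ be a $\sigma$-finite measure space. Integrals are taken with
respect to $m$ unless another measure is shown. Let $\cE$ be a strongly
local symmetric Dirichlet form on $L^2(m)$, with domain $\V$ and carr\'e
du champ $\Gamma$, so that $\cE(f,g)=\int\Gamma(f,g)$. We write
$|Df|=\Gamma(f,f)^{1/2}$, and denote the generator by $\Delta$ and the
semigroup by $P_t$. The semigroup acts on $L^1$, and by duality on
$L^\infty$, where it preserves bounded a.e.\ convergence.

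We use the standard calculus for $\Gamma$ (see \cite{BH} and
\cite[Section~2.1]{AGS15}). It consists of the chain and Leibniz rules,
locality ($|D(f-g)|=0$ a.e.\ on $\{f=g\}$), and lower semicontinuity: if
$|Df_k|\le G_k$, and $f_k\to f$ and $G_k\to G$ in $L^2$, then $f\in\V$,
$|Df|\le G$, and $f_k\to f$ weakly in $\V$.

Throughout, the form is complete in the following sense: there are
$\chi_n\in\V$ with
\begin{equation}\label{eq:cutoff}
0\le\chi_n\le1,\qquad X_n:=\{\chi_n=1\}\uparrow X,\qquad
|D\chi_n|\le\eps_n\to0 .
\end{equation}
This is trivial if $1\in\V$. If $g\in L^\infty$ and $\chi_ng\in\V$ for all
$n$, locality allows us to define $\Gamma(g,\cdot)=\Gamma(\chi_ng,\cdot)$
on $X_n$. Let $\LL$ be the set of such $g$ with $|Dg|\in L^\infty$, and
put
\[
\cL_\Gamma=\{g\in\LL:|Dg|\le1\},\qquad \W=\{f\in\V: f,|Df|\in L^1\}.
\]
Approximating $g$ by $\chi_ng$, one sees that $\LL$ is an algebra and a
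lattice, and that the rules of calculus extend to it. Moreover
$\LL\cdot\V\subset\V$, $\LL\cdot\W\subset\W$ and
$(\V\cap\LL)\cdot\V\subset\W$.

Fix $K\in\R$. For $1\le q<\infty$ we consider the condition
\begin{equation}\tag{$B_q$}
|DP_tf|\le\e^{-Kt}P_t(|Df|^q)^{1/q}\quad\text{a.e., for all }
f\in\V\cap\LL,\ t>0 .
\end{equation}

By the \emph{metric setting} we mean that, in addition, $(X,d)$ is a
complete separable length space, $m$ is a Borel measure of full support
which is finite on bounded sets, and every Lipschitz function $f$ with
bounded support belongs to $\V$ and satisfies $|Df|\le\Lip(f)$. Then
\eqref{eq:cutoff} holds with $\chi_n=1\wedge(2-d(x_0,\cdot)/n)_+$ and
$\eps_n=1/n$. The set $\cL_d$ of bounded $1$-Lipschitz functions is
contained in $\cL_\Gamma$. The slope of a function $f$ is
\[
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)} .
\]

The main example is the Cheeger energy, the $L^2$-relaxation of
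$f\mapsto\int|\nabla f|^2$, whenever it is quadratic \cite{AGS14,AGMR}. In
that case $|Df|$ is the minimal weak upper gradient, and
$|Df|\le|\nabla f|$ for Lipschitz $f$. We call $(X,d,m)$ a \emph{PI space}
if, on balls of radius below some fixed $R>0$ and with uniform constants,
$m$ is doubling and supports a weak $(1,2)$-Poincar\'e inequality. These
are the geometric hypotheses of \cite[Assumption~1]{K10}, with $p_0=2$.

In the metric setting, the next conditions are understood to include the
requirement, made also in \cite{K10}, that $P_tf(x)=\int f\,dP_{t,x}$ for
probability measures $P_{t,x}$ which are weakly continuous in $x$. For
$p\in[1,\infty]$ let $W_p(\mu,\nu)\in[0,\infty]$ be the infimum of
$\|d\|_{L^p(\pi)}$ over the couplings $\pi$ of $\mu$ and $\nu$. For all
$t>0$, all probability measures $\mu,\nu$, all bounded Lipschitz $f$ and
all $x\in X$, we consider
\begin{gather}
W_p(P_t^*\mu,P_t^*\nu)\le\e^{-Kt}W_p(\mu,\nu),\tag{$C_p$}\\
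|\nabla P_tf|(x)\le\e^{-Kt}P_t(|\nabla f|^q)(x)^{1/q}
\qquad(q<\infty),\tag{$G_q$}\\
\Lip(P_tf)\le\e^{-Kt}\Lip(f).\tag{$G_\infty$}
\end{gather}

We call a class $\cL\subset\cL_\Gamma$ \emph{eikonal} if it has the
following property: whenever $f\in\W$ and $g\in\cL$ satisfy
$\int fh\le\int fg$ for all $h\in\cL$, we have $|Dg|=1$ a.e.\ on
$\{f\ne0\}$.

\begin{assumption}\label{ass}
The class $\cL_d$ is eikonal.
\end{assumption}

\begin{thm}\label{th:main}
In the metric setting the following hold.
\begin{enumerate}
\item Under Assumption~\ref{ass}, the conditions $(C_p)$,
$p\in[1,\infty]$, and $(G_q)$, $q\in[1,\infty]$, are all equivalent.
\item Assumption~\ref{ass} holds if $|Dg|=|\nabla g|$ a.e.\ for every
$g\in\cL_d$. In particular, it holds if $\cE$ is the Cheeger energy of a
PI space.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:self}
Suppose that $\V\cap\LL$ is dense in $L^2(m)$ and that $(B_q)$ holds for
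some $q\in[1,\infty)$. Then $\cL_\Gamma$ is eikonal, and
\[
|DP_tf|\le\e^{-Kt}P_t|Df|\quad\text{a.e., for all }f\in\V,\ t>0 .
\]
\end{thm}

\begin{remark}
\begin{enumerate}
\item The theorem of \cite{K10}, applied with $P=P_t$ and
$\tilde d=\e^{-Kt}d$, is the equivalence in Theorem~\ref{th:main} for
$1/p+1/q=1$. For a single kernel one cannot go further. On $[0,1]$, the
kernel $P_x=(1-x)\delta_0+x\delta_1$ has $W_p(P_x,P_y)=|x-y|^{1/p}$, which
is Lipschitz only for $p=1$.
\item Assumption~\ref{ass} is a first-order condition, and it does not
involve $K$.
\item Theorem~\ref{th:self} requires no topology on $X$. Its density
hypothesis is automatic in the metric setting. For $q=2$ it gives a new
proof of the $L^1$-gradient estimate of \cite{Sav} for complete forms.
\end{enumerate}
\end{remark}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:self}}
\label{sec:proof}

We first dispose of the criterion for Assumption~\ref{ass}.

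\begin{proof}[Proof of Theorem~\ref{th:main}~(ii)]
Let $g$ maximize $h\mapsto\int fh$ on $\cL_d$, where $0\ne f\in\W$. Since
$\cL_d$ contains the constants, $\int f=0$. We may therefore assume that
$\mu=f_+m$ and $\nu=f_-m$ are probability measures. The
Kantorovich--Rubinstein formula \cite[Theorem~1.14]{Vil} gives
$W_1(\mu,\nu)=\int fg$. As $\mu\perp\nu$, an optimal coupling is
concentrated on pairs with $g(x)-g(y)=d(x,y)>0$.

Take such a pair, $0<r<d(x,y)$ and $\delta>0$. On a curve from $x$ to $y$
of length at most $d(x,y)+\delta r$, choose $z$ with $d(x,z)=r$. Then
\[
g(x)-g(z)\ge d(x,y)-d(z,y)\ge(1-\delta)r .
\]
Thus $|\nabla g|(x)=1$, and likewise $|\nabla g|(y)=1$. Hence
$|Dg|=|\nabla g|=1$ a.e.\ on $\{f\ne0\}$. On PI spaces the identity
$|Dg|=|\nabla g|$ is Cheeger's theorem \cite[Theorem~6.1]{Chee}; see
\cite{AGS13} for the equivalence of the notions of weak gradient.
\end{proof}

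For the remaining assertions we need three auxiliary lemmas.

\begin{lem}\label{lem:closed}
Let $g_k\in\LL$ and $|Dg_k|\le G_k$. Suppose that $(g_k)$ and $(G_k)$ are
bounded in $L^\infty$ and converge a.e.\ to $g$ and $G$. Then $g\in\LL$,
$|Dg|\le G$, and $\int\Gamma(f,g_k)\to\int\Gamma(f,g)$ for every $f\in\W$.
\end{lem}

\begin{proof}
Fix $n$. We have $|D(\chi_ng_k)|\le\chi_nG_k+C|D\chi_n|$. Both
$\chi_ng_k$ and this bound converge in $L^2$. By lower semicontinuity,
$\chi_ng_k\to\chi_ng$ weakly in $\V$, and $|Dg|\le G$ on $X_n$, where
$|D\chi_n|=0$. Weak convergence gives
$\int_{X_n}\Gamma(f,g_k)\to\int_{X_n}\Gamma(f,g)$. The integrals over
$X\setminus X_n$ are bounded by $C\int_{X\setminus X_n}|Df|$, which tends
to $0$ as $n\to\infty$.
\end{proof}

From here to the end of Proposition~\ref{prop:key} we treat two cases
together:
\begin{itemize}
\item[(M)] we are in the metric setting, $(G_\infty)$ holds, and
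$\cL=\cL_d$;
\item[(D)] $(B_q)$ holds for some $q<\infty$, and $\cL=\cL_\Gamma$.
\end{itemize}
In case (D), $(B_q)$ extends to every $g\in\LL$: apply it to $\chi_ng$ and
use Lemma~\ref{lem:closed}. Hence in both cases $\cL$ has the following
properties.
\begin{itemize}
\item[(L1)] $\cL$ is convex, contains $0$, and is stable under $\vee$,
$\wedge$, addition of constants and uniformly bounded a.e.\ limits. Also
$|Dg|\le1$ for $g\in\cL$.
\item[(L2)] $\chi_n\in\eps_n\cL$, and
$\chi_ng\in(1+\eps_n\|g\|_\infty)\cL$ for $g\in\cL$.
\item[(L3)] $\e^{Kt}P_t\cL\subset\cL$ for all $t>0$.
\end{itemize}

\begin{lem}\label{lem:deriv}
We have $P_t1=1$. For $f\in\W$ and $g\in\cL$,
\[
\lim_{s\downarrow0}\frac1s\int f\,(P_sg-g)=-\int\Gamma(f,g).
\]
\end{lem}

\begin{proof}
The identity
\begin{equation}\label{eq:weak}
\int f\,(P_sg-g)=-\int_0^s\Big(\int\Gamma(f,P_rg)\Big)\,dr
\end{equation}
holds with $\chi_ng\in\V$ in place of $g$. By (L2), (L3) and
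Lemma~\ref{lem:closed}, we can let $n\to\infty$, so it holds for $g$.
Applying (L3) to large constants gives $|DP_r1|=0$. Thus
$\int f\,(P_s1-1)=0$ for all $f\in\chi_n\V$, and so $P_s1=1$.

On $X_n$ we have
\[
|P_rg-g|\le|P_r(\chi_ng)-\chi_ng|+\|g\|_\infty|\chi_n-P_r\chi_n| ,
\]
so $P_rg\to g$ in $L^2(X_n)$ as $r\downarrow0$. Every sequence
$r_j\downarrow0$ therefore has a subsequence along which the convergence
is a.e. By Lemma~\ref{lem:closed}, the inner integral in \eqref{eq:weak}
is continuous at $r=0$.
\end{proof}

We call a pair $(\eta_1,\eta_2)$ of smooth functions on $\R$
\emph{admissible} if $\eta_1'$ and $\eta_2'$ have compact support and, for
all $\alpha,r\in\R$ and $\beta\ge0$,
\begin{equation}\label{eq:adm}
\alpha\eta_1'(r)+\beta\eta_2'(r)=0\quad\Longrightarrow\quad
\alpha\eta_1''(r)+\beta\eta_2''(r)\ge0 .
\end{equation}
Given $\sigma>0$, let $\phi$ be the probability density which is
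proportional to $\exp(-1/(\sigma^2-r^2))$ on $(-\sigma,\sigma)$ and
vanishes elsewhere. It is smooth and even, $\log\phi$ is concave on
$(-\sigma,\sigma)$, and all derivatives of $\phi$ vanish where $\phi$
does. We call $\eta(r)=\int_{-\infty}^r\phi(s)\,ds$ the \emph{profile of
width $\sigma$}. The pairs
\begin{equation}\label{eq:pairs}
\big(\eta(\cdot-\ell),\,-\eta\big)\quad(\ell\ge0)
\qquad\text{and}\qquad(\eta,\,-\eta')
\end{equation}
are admissible. For the first pair, suppose that
$\alpha\phi(r-\ell)=\beta\phi(r)=:\gamma$. If $\gamma=0$, both terms on
the right of \eqref{eq:adm} vanish. If $\gamma>0$, their sum is
\[
\gamma\big[(\log\phi)'(r-\ell)-(\log\phi)'(r)\big]\ge0 .
\]
For the second pair, suppose that $\alpha\phi(r)=\beta\phi'(r)$. The sum
is $0$ if $\phi(r)=0$, and $-\beta\phi(r)(\log\phi)''(r)\ge0$ otherwise.

\begin{lem}\label{lem:max}
Let $(\eta_1,\eta_2)$ be admissible, $u_1,u_2\in L^1$ and $\lambda>0$.
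Then $J(g)=\sum_i\int\eta_i(g)u_i$ attains its supremum on $\lambda\cL$.
\end{lem}

\begin{proof}
Let $S<\infty$ be the supremum. Since
$J(g\vee h)+J(g\wedge h)=J(g)+J(h)$ and $J(g\wedge h)\le S$, we have
\[
S-J(g\vee h)\le\big(S-J(g)\big)+\big(S-J(h)\big).
\]
Choose $g_k\in\lambda\cL$ with $S-J(g_k)\le2^{-k}$. Truncation outside an
interval containing the supports of the $\eta_i'$ does not change $J$, so
we may take the $g_k$ uniformly bounded. By (L1) and dominated
convergence, $h_k=\sup_{j\ge k}g_j$ lies in $\lambda\cL$ and
$S-J(h_k)\le2^{1-k}$. The decreasing limit of $(h_k)$ is a maximizer.
\end{proof}

The following maximum principle is the heart of both proofs.

\begin{prop}\label{prop:key}
In case (M) or (D), suppose that $\cL$ is eikonal. Let $(\eta_1,\eta_2)$
be admissible, and let $\rho_1,\rho_2\in L^1$ with $\rho_2\ge0$. Put
\[
M(t)=\sup_{g\in\e^{Kt}\cL}
\int\big(\eta_1(g)P_t\rho_1+\eta_2(g)P_t\rho_2\big).
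\]
Then $M(T)\le M(0)$ for every $T>0$.
\end{prop}

\begin{proof}
Each $M(t)$ depends continuously on $(\rho_1,\rho_2)\in L^1\times L^1$, so
we may assume $\rho_i\in L^1\cap L^2$. Below, $C$ depends only on
$\eta_1,\eta_2,K$ and $T$.

\textbf{Step 1: a cut-off.}
Let $\zeta_n=\int_0^1P_s\chi_n\,ds$. It lies in the domain of $\Delta$,
and
\[
0\le\zeta_n\le1,\qquad\Delta\zeta_n=P_1\chi_n-\chi_n,\qquad
|D\zeta_n|\le\e^{|K|}\eps_n ,
\]
the last by (L2) and (L3). The functions
$\theta_n=1-\zeta_n+|D\zeta_n|+|\Delta\zeta_n|$ are uniformly bounded.
Since $P_s1=1$,
\begin{equation}\label{eq:theta}
\int|v|\,\theta_n\to0\qquad\text{for every }v\in L^1 .
\end{equation}
Fix $n$, write $\zeta=\zeta_n$, and set
\[
u_i(t)=\zeta P_t\rho_i,\qquad J_t(g)=\sum_i\int\eta_i(g)u_i(t),\qquad
M_n(t)=\sup_{g\in\cL}J_t(\e^{Kt}g).
\]
For $t>0$ we have $u_i(t)\in\W$ and $u_2(t)\ge0$. As $\zeta\in L^2$, the
maps $t\mapsto u_i(t)\in L^1$ are continuous on $[0,\infty)$ and $C^1$ on
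$(0,\infty)$. Moreover
$|\partial_t\eta_i(\e^{Kt}g)|\le|K|\sup_r|r\eta_i'(r)|$ for every $g$.
Hence $M_n$ is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$.

\textbf{Step 2: the derivative.}
Let $t\in(0,T)$ be a point where $M_n$ is differentiable, and put
$\lambda=\e^{Kt}$. By Lemma~\ref{lem:max} there is a maximizer $g$ of
$J_t$ on $\lambda\cL$. Writing $u_i=u_i(t)$, define
\[
f=\sum_i\eta_i'(g)u_i\in\W,\qquad z=\sum_i\eta_i''(g)u_i\in L^1 .
\]
The function $\tau\mapsto M_n(\tau)-J_\tau(\e^{K(\tau-t)}g)$ is
nonnegative and vanishes at $\tau=t$. Therefore
\[
M_n'(t)=K\int fg+\sum_i\int\eta_i(g)\,\zeta\,\Delta P_t\rho_i .
\]
Let $\psi\in\LL$ and let $v$ be in the domain of $\Delta$. We have
$\int\psi\zeta\Delta v=-\int\Gamma(\psi\zeta,v)$ and
$\int\psi v\Delta\zeta=-\int\Gamma(\psi v,\zeta)$. By the Leibniz rule
these give
\[
\int\psi\zeta\,\Delta v=-\int\Gamma(\psi,\zeta v)
+\int v\,\big(2\Gamma(\zeta,\psi)+\psi\Delta\zeta\big).
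\]
We apply this to $\psi=\eta_i(g)$ and $v=P_t\rho_i$. Since
$\sum_i\Gamma(\eta_i(g),u_i)=\Gamma(f,g)-z|Dg|^2$, we obtain
\begin{equation}\label{eq:Mprime}
M_n'(t)\le\Big(K\int fg-\int\Gamma(f,g)\Big)+\int z\,|Dg|^2
+C\sum_i\int|P_t\rho_i|\,\theta_n .
\end{equation}

\textbf{Step 3: the first two terms are nonpositive.}
The set $\lambda\cL$ is convex. Differentiating $J_t$ at $g$ along
segments, we find
\begin{equation}\label{eq:first}
\int f\,(h-g)\le0\qquad\text{for all }h\in\lambda\cL .
\end{equation}
By (L3) we may take $h=\e^{Ks}P_sg$. Dividing by $s$ and using
Lemma~\ref{lem:deriv}, we get $K\int fg-\int\Gamma(f,g)\le0$.

Next, $c\mapsto J_t(g+c)$ is maximal at $c=0$, so $\int z\le0$. We claim
that
\[
z\,(\lambda^2-|Dg|^2)\ge0\quad\text{a.e.}
\]
On $\{f\ne0\}$ we have $|Dg|=\lambda$, by \eqref{eq:first} and the eikonal
property. On $\{f=0\}$ we have $z\ge0$, by \eqref{eq:adm} with
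$(\alpha,\beta)=(u_1,u_2)$, and $|Dg|\le\lambda$. This proves the claim,
and so $\int z|Dg|^2\le\lambda^2\int z\le0$.

\textbf{Step 4: conclusion.}
Integrating \eqref{eq:Mprime} gives
\[
M_n(T)\le M_n(0)
+C\sum_i\int_0^T\Big(\int|P_t\rho_i|\,\theta_n\Big)\,dt .
\]
Also $|M_n(t)-M(t)|\le C\sum_i\int|P_t\rho_i|\,\theta_n$. Now let
$n\to\infty$, using \eqref{eq:theta} and dominated convergence in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}~(i)]
We recall three elementary facts from
\cite[Proposition~3.1, Lemma~3.3, Corollary~3.4]{K10}, whose proofs use
neither properness nor the regularity assumption of that paper. First,
$(C_p)$ implies $(G_q)$ for the conjugate exponent. Second, $(C_p)$ need
only be checked for Dirac measures. Third, $(C_p)$ implies $(C_{p'})$ for
$p'<p$. In a length space $\Lip(u)=\sup_x|\nabla u|(x)$, so every $(G_q)$
implies $(G_\infty)$. Thus $(C_\infty)$ implies all the conditions, and
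each of them implies $(G_\infty)$. It remains to deduce $(C_\infty)$ for
Dirac measures from $(G_\infty)$. We are then in case (M).

Fix $x,y\in X$, $t>0$, $\ell>d(x,y)$, and a profile $\eta$ of width
$\sigma$. Let $\rho_1$ and $\rho_2$ be the normalized indicator functions
of the balls of radius $\delta\le(\ell-d(x,y))/2$ about $x$ and $y$. If
$g\in\cL_d$, then $g(x')-\ell\le g(y')$ for all $x'$ in the first ball and
$y'$ in the second. Hence $M(0)\le0$ for the first pair in
\eqref{eq:pairs}. We apply Proposition~\ref{prop:key}, use the symmetry of
$P_t$, and let $\delta\downarrow0$. By continuity of the kernel,
\[
\int\eta(g-\ell)\,dP_{t,x}\le\int\eta(g)\,dP_{t,y}
\qquad\text{for all }g\in\e^{Kt}\cL_d .
\]

Given a nonempty closed set $A$, take
$g=(\ell+\sigma-\e^{Kt}d(\cdot,A))\vee(-\sigma)$. Then $\eta(g-\ell)=1$ on
$A$, and $\eta(g)=0$ where $\e^{Kt}d(\cdot,A)\ge\ell+2\sigma$. Letting
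$\sigma\downarrow0$ and $\ell\downarrow d(x,y)$, we obtain
\[
P_{t,x}(A)\le P_{t,y}\big(\{d(\cdot,A)\le r\}\big),
\qquad r=\e^{-Kt}d(x,y).
\]
By Strassen's theorem \cite[Theorem~11.6.2]{Dud}, this inequality for all
closed $A$ yields a coupling of $P_{t,x}$ and $P_{t,y}$ concentrated on
$\{d\le r\}$. That is, $W_\infty(P_{t,x},P_{t,y})\le\e^{-Kt}d(x,y)$.
\end{proof}

In the rest of this section we assume the hypotheses of
Theorem~\ref{th:self}, so that we are in case (D). By Jensen's inequality
we may suppose $q\ge2$.

\begin{lem}\label{lem:smooth}
There is a constant $C_0>0$ such that, for $u\in L^\infty$ and $0<t\le1$,
we have $P_tu\in\LL$ and $|DP_tu|\le C_0t^{-1/2}\|u\|_\infty$.
\end{lem}

\begin{proof}
Let first $u\in\V\cap\LL$ with $|u|\le1$, and put
$N(t)=\|\,|DP_tu|\,\|_\infty$. By $(B_q)$ the number
$S=\sup_{0<t\le1}\sqrt t\,N(t)$ is finite, and for $0<s<t/2$
\[
|DP_tu|^q\le\e^{q|K|}P_s\big(|DP_{t-s}u|^q\big)
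\le C\,N(t/2)^{q-2}\,P_s\big(|DP_{t-s}u|^2\big).
\]
Here and below $C$ depends only on $K$ and $q$. Weak differentiation of
$s\mapsto P_s((P_{t-s}u)^2)$ gives the usual identity
\[
2\int_0^tP_s\big(|DP_{t-s}u|^2\big)\,ds=P_t(u^2)-(P_tu)^2\le1 .
\]
Integrating the previous estimate over $s\in(0,t/2)$, we get
$tN(t)^q\le CN(t/2)^{q-2}$. After multiplication by $t^{q/2-1}$ this gives
$S^q\le CS^{q-2}$, so $S^2\le C$.

By density and truncation, any $u$ with $|u|\le1$ is an a.e.\ limit of
functions $u_k\in\V\cap\LL$ with $|u_k|\le1$. Lemma~\ref{lem:closed}
completes the proof.
\end{proof}

\begin{lem}\label{lem:eik}
The class $\cL_\Gamma$ is eikonal.
\end{lem}

\begin{proof}
Let $g$ maximize $h\mapsto\int fh$ on $\cL_\Gamma$, where $f\in\W$. Let
$\delta\in(0,1)$, and let $A\subset\{|Dg|^q\le1-\delta\}$ have finite
measure. For $0<t\le1$ put $w=P_t1_A$. By $(B_q)$ and
Lemma~\ref{lem:smooth},
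\[
|D(\e^{Kt}P_tg)|\le(1-\delta w)^{1/q}\le1-\frac{\delta w}q,
\qquad |D(w^2)|\le\frac{2C_0}{\sqrt t}\,w .
\]
With $c=\delta/(2qC_0)$, both functions $\e^{Kt}P_tg\pm c\sqrt t\,w^2$
therefore belong to $\cL_\Gamma$. The maximality of $g$ and
Lemma~\ref{lem:deriv} give
\[
c\sqrt t\,\Big|\int fw^2\Big|\le\int f\,(g-\e^{Kt}P_tg)=O(t)
\qquad(t\downarrow0).
\]
Since $w^2\to1_A$ in $L^2$, we conclude that $\int_Af=0$. As $A$ and
$\delta$ are arbitrary, $f=0$ a.e.\ on $\{|Dg|<1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:self}]
The first assertion is Lemma~\ref{lem:eik}. In particular
Proposition~\ref{prop:key} is available.

\textbf{Step 1: a dual formulation.}
Consider the convex cone
\[
\cC=\{(\psi,G)\in\LL\times L^\infty:|D\psi|\le G\}
\subset L^\infty\times L^\infty .
\]
Let $\tilde m$ be a finite measure equivalent to $m$. By
Lemma~\ref{lem:closed}, the intersection of $\cC$ with a closed ball of
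$L^\infty\times L^\infty$ is closed in $L^2(\tilde m)^2$. Being convex, it
is weakly closed there, and hence weak$^*$ closed. By the
Krein--\v{S}mulian theorem, $\cC$ is weak$^*$ closed.

Let $\cC^*$ be the set of $(\rho_1,\rho_2)\in L^1\times L^1$ such that
\begin{equation}\label{eq:polar}
\int\rho_1\psi\le\int\rho_2G
\end{equation}
for all $(\psi,G)\in\cC$. By the Hahn--Banach theorem, a pair $(\psi,G)$
of bounded functions lies in $\cC$ if it satisfies \eqref{eq:polar} for
all $(\rho_1,\rho_2)\in\cC^*$.

Fix $(\rho_1,\rho_2)\in\cC^*$, $t>0$ and a profile $\eta$. Taking $\psi=0$
shows that $\rho_2\ge0$. For $g\in\cL_\Gamma$ we have
$(\eta(g),\eta'(g))\in\cC$, so $M(0)\le0$ for the second pair in
\eqref{eq:pairs}. Proposition~\ref{prop:key} yields
\begin{equation}\label{eq:star}
\int\eta(g)\,P_t\rho_1\le\int\eta'(g)\,P_t\rho_2
\qquad\text{for all }g\in\e^{Kt}\cL_\Gamma .
\end{equation}

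\textbf{Step 2: superposition of levels.}
We claim that
\begin{equation}\label{eq:omega}
u,\omega\in\LL,\quad|Du|\le\omega,\quad\operatorname{ess\,inf}\omega>0
\quad\Longrightarrow\quad|DP_tu|\le\e^{-Kt}P_t\omega .
\end{equation}
Let $0<\kappa<1$. Put $\tilde\omega=\e^{-Kt}\omega/\kappa$ and
$g_c=(u-c)/\tilde\omega$ for $c\in\R$. Then
\[
|Dg_c|\le\kappa\,\e^{Kt}+|g_c|\,\frac{|D\omega|}{\omega}.
\]
By locality there is $\sigma>0$, independent of $c$, such that the
truncation of $g_c$ at $\pm\sigma$ belongs to $\e^{Kt}\cL_\Gamma$. Let
$\eta$ be the profile of width $\sigma$. This truncation changes neither
$\eta(g_c)$ nor $\eta'(g_c)$, so \eqref{eq:star} holds for $g_c$.

Take $R\ge\|u\|_\infty+\sigma\|\tilde\omega\|_\infty$. Since
$\eta(r)+\eta(-r)=1$, we have $\int_{-\infty}^b\eta(r)\,dr=b$ for
$b\ge\sigma$. A change of variables then gives
\[
\int_{-R}^R\eta(g_c)\,dc=u+R,\qquad
\int_{-R}^R\eta'(g_c)\,dc=\tilde\omega .
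\]
Integrating \eqref{eq:star} in $c$, we obtain
$\int\rho_1(P_tu+R)\le\int\rho_2P_t\tilde\omega$ for all
$(\rho_1,\rho_2)\in\cC^*$. By Step~1, $|DP_tu|\le P_t\tilde\omega$.
Letting $\kappa\uparrow1$ proves \eqref{eq:omega}.

\textbf{Step 3: approximation.}
Let $f\in\V\cap\LL$ and $0<s\le1$. Put
\[
u=P_sf,\qquad\omega_s=\e^{-Ks}\big(P_s(|Df|^q)+s\big)^{1/q}.
\]
Then $\omega_s\in\LL$ by Lemma~\ref{lem:smooth}, and $|Du|\le\omega_s$ by
$(B_q)$. Hence \eqref{eq:omega} gives
$|DP_{t+s}f|\le\e^{-Kt}P_t\omega_s$. Along a suitable sequence
$s\downarrow0$, we have $P_{t+s}f\to P_tf$ and $\omega_s\to|Df|$ boundedly
a.e. Lemma~\ref{lem:closed} now gives $|DP_tf|\le\e^{-Kt}P_t|Df|$.

Finally, $\V\cap\LL$ contains $P_s(L^2\cap L^\infty)$ for $0<s\le1$, so it
is dense in $\V$. Both sides of the last estimate are continuous from $\V$
to $L^2$, and so it holds for all $f\in\V$.
\end{proof}

\section{Applications}\label{sec:appl}

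In this section we work in the metric setting, and $\cE$ is the Cheeger
energy, assumed to be quadratic. The \emph{Sobolev-to-Lipschitz property}
means that every $f\in\V$ with $|Df|\le1$ has a $1$-Lipschitz
representative. Applying it to $\chi_ng$ shows that $\cL_\Gamma=\cL_d$.

We use the following result of \cite{AGS14,AGMR,AGS15}. Assume the
Sobolev-to-Lipschitz property and a growth bound
$m(B_r(x_0))\le C\e^{Cr^2}$. Then the space is $\RCD(K,\infty)$ if and
only if the inequality in $(B_2)$ holds for all $f\in\V$, and in that case
$(C_2)$ holds. (According to \cite{Pic}, the growth bound is redundant.)

\begin{cor}\label{cor:RCD}
Assume the Sobolev-to-Lipschitz property and the growth bound. The
following are equivalent.
\begin{enumerate}
\item $(X,d,m)$ is an $\RCD(K,\infty)$ space.
\item $(B_q)$ holds for some $q\in[1,\infty)$.
\item $(C_1)$ and Assumption~\ref{ass} hold.
\end{enumerate}
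Consequently, if $(C_1)$ holds, then Assumption~\ref{ass} is necessary and
sufficient for $(C_p)$ to hold for all $p\in[1,\infty]$.
\end{cor}

\begin{proof}
The result just quoted gives (i)$\Rightarrow$(ii). Together with
Theorem~\ref{th:self} and Jensen's inequality, it also gives
(ii)$\Rightarrow$(i). If (i) holds, then $(C_2)$ implies $(C_1)$, and
$\cL_d=\cL_\Gamma$ is eikonal by Theorem~\ref{th:self}. This is (iii).

If (iii) holds, Theorem~\ref{th:main} gives $(C_p)$ for all $p$, and
$(G_2)$. For $f\in\V$, choose bounded Lipschitz functions $f_k$ with
$f_k\to f$ and $|\nabla f_k|\to|Df|$ in $L^2$. Then
\[
|DP_tf_k|\le|\nabla P_tf_k|\le\e^{-Kt}P_t(|\nabla f_k|^2)^{1/2},
\]
and lower semicontinuity gives $(B_2)$, hence (ii). The same argument
shows that $(C_2)$ alone implies (ii), and therefore
Assumption~\ref{ass}. This proves the last assertion.
\end{proof}

Since Assumption~\ref{ass} does not involve $K$, an $\RCD(K',\infty)$
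space which satisfies $(C_1)$ with a constant $K>K'$ is $\RCD(K,\infty)$.
This is the endpoint $q=\infty$ of the corresponding result in \cite{Han}.

On PI spaces no curvature bound is needed beforehand. Following
\cite{Oll}, define the coarse Ricci curvature at time $t$ by
\[
\kappa_t=\inf_{x\ne y}\Big(1-\frac{W_1(P_{t,x},P_{t,y})}{d(x,y)}\Big).
\]

\begin{cor}\label{cor:PI}
Let $(X,d,m)$ be a PI space whose heat flow is given, as in \cite{K10}, by
continuous kernels with $P_{t,x}\ll m$. Then each of the conditions
$(C_p)$ and $(G_q)$, $p,q\in[1,\infty]$, is equivalent to
$\RCD(K,\infty)$, and also to $\liminf_{t\downarrow0}\kappa_t/t\ge K$.
\end{cor}

\begin{proof}
By the Kantorovich--Rubinstein formula, $1-\kappa_t$ is the norm of $P_t$
for the Lipschitz seminorm. Hence $1-\kappa_t\le(1-\kappa_{t/n})^n$, and
the condition on $\kappa_t$ is equivalent to $(G_\infty)$. By
Theorem~\ref{th:main} it is equivalent to each $(C_p)$ and each $(G_q)$.
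An $\RCD(K,\infty)$ space satisfies $(C_2)$.

Conversely, assume these conditions. We check the hypotheses of
Corollary~\ref{cor:RCD}. In a length space, uniform local doubling gives
at most exponential volume growth. Let $f\in\V$ with $|Df|\le1$; by
truncation we may assume that $f$ is bounded. On a PI length space such an
$f$ has a Lipschitz representative \cite[Theorem~3.2]{HK}, and
$|\nabla f|=|Df|\le1$ a.e.\ by Cheeger's theorem. Since $P_{t,x}\ll m$,
condition $(G_1)$ gives $\Lip(P_tf)\le\e^{-Kt}$. Letting $t\downarrow0$,
we get $\Lip(f)\le1$. This is the Sobolev-to-Lipschitz property.
\end{proof}

We end by showing that the hypotheses cannot be dropped.

\begin{example}\label{ex:sticky}
Let $\nu\ne0$ be a Radon measure on $\R$ concentrated on a Lebesgue-null
Borel set $N$, and let $m=dx+\nu$. We claim that \emph{$(C_1)$ holds with
$K=0$, while $(C_p)$ fails for every $p>1$ and every $K$.} In particular
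the space is not $\RCD(K,\infty)$ for any $K$.

By the description of weak gradients on the line in \cite{DS}, $\V$
consists of the locally absolutely continuous $f\in L^2(m)$ with
$f'\in L^2(dx)$, and $|Df|=|f'|1_{\R\setminus N}$. So
$\cE(f,f)=\int(f')^2\,dx$ is quadratic, and the Sobolev-to-Lipschitz
property holds. The associated diffusion $Z$ is a Brownian motion time
changed with speed measure $m$ \cite[Section~6.2]{FOT}. Since $m\ge dx$,
the new clock runs no faster than the old one, and so $Z$ is a continuous
martingale.

Start two independent copies $Z^x$ and $Z^y$ at $x<y$, and let them move
together once they have met. They remain ordered, so
\[
W_1(P_{t,x},P_{t,y})\le\mathbb{E}[Z^y_t-Z^x_t]=y-x .
\]
This proves $(C_1)$ with $K=0$.

Suppose now that $(C_p)$ holds for some $p>1$ and some $K$. Then $(G_q)$
holds with $q<\infty$. Take open sets $U_k\supset N$ whose Lebesgue
measures tend to $0$, and put $f_k(x)=\int_0^x1_{\R\setminus U_k}(r)\,dr$.
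Then $|\nabla f_k|\le1_{\R\setminus N}$, and $f_k$ converges uniformly to
the identity. Apply $(G_q)$ to truncations of $f_k$ and integrate over
$[x,y]$. Removing the truncation and letting $k\to\infty$, we obtain
\[
y-x=\mathbb{E}[Z^y_t-Z^x_t]
\le\e^{-Kt}\int_x^y\big(1-P_t1_N(r)\big)^{1/q}\,dr .
\]
Hence $P_t1_N\le1-\e^{qKt}$ Lebesgue-a.e. Choose a bounded Borel set
$N'\subset N$ with $\nu(N')>0$. The function $P_t1_{N'}$ belongs to $\V$,
so it has a continuous representative, and therefore
$P_t1_{N'}\le1-\e^{qKt}$ holds $m$-a.e. As $t\downarrow0$, this
contradicts $P_t1_{N'}\to1_{N'}$ in $L^2(m)$. The claim is proved.

Two choices of $\nu$ are of interest. If $\nu$ is a singular doubling
measure \cite{BA}, then $m$ is doubling. If $\nu=\delta_0$, then $m$
supports a $(1,1)$-Poincar\'e inequality. Indeed, given an interval $I$,
choose $c\in I$, with $c=0$ if $0\in I$. Then for every upper gradient $g$
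of $f$,
\[
\int_I|f-f(c)|\,dm=\int_I|f-f(c)|\,dx\le|I|\int_Ig\,dm .
\]
Thus neither half of the PI condition suffices by itself in
Theorem~\ref{th:main} or Corollary~\ref{cor:PI}.
\end{example}

\begin{remark}\label{rem:open}
Suppose that $(C_1)$ is replaced by $(C_p)$ in
Corollary~\ref{cor:RCD}~(iii). The proof of that corollary shows that
Assumption~\ref{ass} can then be omitted if $p\ge2$, and
Example~\ref{ex:sticky} shows that it cannot if $p=1$. For $1<p<2$ we do
not know whether it can be omitted on spaces which are not PI. By
Theorem~\ref{th:self}, this amounts to asking whether $(G_q)$, which
involves slopes, implies $(B_q)$, which involves weak gradients, for
$2<q<\infty$.
\end{remark}

\end{document}
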